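\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\bU{{\mathbf U}}
\def\bbn{{\mathbb N}}\def\bbz{{\mathbb Z}}\def\bbq{{\mathbb Q}}
\def\cm{{\mathcal M}}\def\co{{\mathcal O}}\def\cz{{\mathcal Z}}
\def\cl{{\mathcal L}}\def\cs{{\mathcal S}}
\def\lr#1{\langle #1\rangle}
\def\gauss#1#2{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lead}{lead}

\begin{document}
\title{Monomial bases for quantum Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B37, 16G20, 17B67}

\begin{abstract}
Deng and Du partitioned the words in the generators of quantum affine
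$\mathfrak{sl}_n$ so that every set of representatives gives a monomial
basis. We extend this theorem, in integral form, to all symmetrizable
Kac--Moody algebras. Their classes also form a monoid. We construct such a
monoid, with explicit relations and normal forms, whenever
$\gcd(a_{ij},a_{ji})\ne1$ for all $i\ne j$. This covers every symmetric
Cartan matrix with no entry $-1$, and so indefinite types of every rank at
least two. For the corresponding wild quivers with arrows in both
directions, the composition algebra at $q=0$ is the algebra of this monoid.
\end{abstract}

\maketitle

\section{Introduction}

Let $(I,\cdot)$ be a Cartan datum \cite[1.1]{L}, and put $d_i=i\cdot i/2$ and
$a_{ij}=i\cdot j/d_i$. Let $\bU=\bU^-\bU^0\bU^+$ be its quantum group over
$\bbq(v)$, with generators $E_i,F_i,K_i^{\pm1}$. A word $w=i_1\cdots i_n$ in
the free monoid $\Omega$ on $I$ has a weight $|w|\in\bbn I$ and gives monomials
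$E_w=E_{i_1}\cdots E_{i_n}$ and $F_w=F_{i_1}\cdots F_{i_n}$. Call a partition of
$\Omega$ into homogeneous classes {\it strong} if $\{E_w\}_{w\in T}$ is a basis
of $\bU^+$ for {\it every} set $T$ of representatives. Any two sets $T^\pm$ of
representatives then give a basis
$$\{F_yK_{\mathbf a}E_w\mid y\in T^-,\ w\in T^+,\ {\mathbf a}\in\bbz I\}$$
of $\bU$.

Deng and Du \cite[Thm 1.1]{DD1} used generic extensions of representations of
a cyclic quiver to construct a strong partition for
$\widehat{\mathfrak{sl}}_n$. The mere existence of a strong partition is
formal: a finite spanning set of non-zero vectors can always be split along a
complete flag of subspaces spanned by some of them. Their partition has two
further properties which are not formal.
\begin{itemize}
\item[(I)] It is {\it integral}: suitable representatives, taken with divided
powers, give a basis over $\cz=\bbz[v,v^{-1}]$ \cite{DDX}.
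\item[(M)] It is {\it multiplicative}: it is a congruence on $\Omega$, so the
classes form a monoid. The algebra of this monoid is the composition algebra
at $q=0$ \cite{W1}.
\end{itemize}

For finite type, see \cite{Re1,DD2}. Reineke \cite{Re2} defined a composition
monoid beyond the Dynkin case, but it is too small already for the Kronecker
quiver \cite{Hu}. Wolf \cite{W2} described the discrepancy for all acyclic
extended Dynkin quivers. Particular monomial bases are known in affine type
\cite{LXZ,SZ} and, through Kashiwara's string parametrization \cite{Ka}, in
general. We know of no earlier partition with (I) or (M) in indefinite type.

Our first result gives (I) for all Cartan data. If
$w=j_1^{e_1}\cdots j_t^{e_t}$ with $j_r\neq j_{r+1}$, let
$E^{(w)}=E_{j_1}^{(e_1)}\cdots E_{j_t}^{(e_t)}$ be the product of divided
powers. These products span the integral form $U^+_\cz$.

\begin{thm}\label{A}
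For every Cartan datum there are a strong partition of $\Omega$ and non-zero
polynomials $c_w\in\bbn[v]$, $w\in\Omega$, with the following properties.

{\rm(1)} Let $T$ be a set of representatives and $R$ a commutative
$\cz$-algebra. Then $\{E^{(w)}\}_{w\in T}$ is an $R$-basis of
$U^+_\cz\otimes_\cz R$ if and only if all $c_w$, $w\in T$, are invertible in
$R$. In particular, every $T$ gives a basis over $\bbq$ at $v=1$.

{\rm(2)} Every class contains a word with $c_w=1$. The set
$\{E^{(w)}\}_{w\in T}$ is a $\cz$-basis of $U^+_\cz$ if and only if $T$
consists of such words.
\end{thm}

Theorem \ref{A} follows quickly from the work of Khovanov and Lauda
\cite{KL1,KL2} and the triangularity argument of \cite{DD1}. The main result
of this paper concerns (M).

A {\it two-sided orientation} is a family of integers $m_{ij}\geq0$ $(i\ne j)$
such that
$$m_{ij}+m_{ji}=-i\cdot j,\qquad d_i\text{ and }d_j\text{ divide }m_{ij},\qquad
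m_{ij}>0\text{ if }i\cdot j\neq0.$$
Since $-i\cdot j=\gcd(a_{ij},a_{ji})\operatorname{lcm}(d_i,d_j)$, one exists if
and only if $\gcd(a_{ij},a_{ji})\ne1$ for all $i\neq j$, where $\gcd(0,0)=0$.
When all $d_i=1$, it is a quiver with $m_{ij}$ arrows $i\to j$ in which
adjacent vertices are joined in both directions. Let $\#_j(w)$ be the number
of letters $j$ in $w$, and put
$$l_i(w)=\#_i(w)-\sum_{j\ne i}\frac{m_{ij}}{d_i}\#_j(w),\qquad
r_i(w)=\#_i(w)-\sum_{j\ne i}\frac{m_{ji}}{d_i}\#_j(w).$$
A word $z$ is {\it $i$-saturated} if $l_i\geq0$ on all prefixes of $z$ and
$r_i\geq0$ on all suffixes of $z$. Let $\sim$ be the congruence on $\Omega$
generated by
\begin{equation}\label{slide}
iz\sim zi\qquad(i\in I,\ z\text{ an $i$-saturated word}),
\end{equation}
and let $\cm=\Omega/\!\sim$. We call $i,j\in I$ {\it adjacent}, or
{\it neighbours}, if $i\cdot j<0$. A word is {\it $i$-normal} if it has no
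factor $zi$ in which $z$ is $i$-saturated and contains a neighbour of $i$. It
is {\it normal} if it is $i$-normal for all $i$. Finally, let
$\co=\bbq[v]_{(v)}$, and let $\cl$ be the $\co$-span of the elements
$$u_w=v^{\sum_{s<t}m_{i_si_t}}E_w\qquad(w=i_1\cdots i_n,\ m_{ii}=0).$$
It is an algebra under the twisted product $u_wu_{w'}=u_{ww'}$. For a quiver,
it is the untwisted composition algebra with scalars extended to $\co$.

\begin{thm}\label{B}
Suppose that $\gcd(a_{ij},a_{ji})\ne1$ for all $i\ne j$, and fix any two-sided
orientation.

{\rm(1)} The classes of the congruence $\sim$ form a strong partition of
$\Omega$.

{\rm(2)} Every class contains a normal word, which is unique up to
interchanging consecutive non-adjacent letters.

{\rm(3)} The map $w\mapsto u_w$ induces an algebra isomorphism
$\bbq\cm\cong\cl/v\cl$.
\end{thm}

For $\widehat{\mathfrak{sl}}_2$ this is the partition of Deng and Du. Every
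other connected Cartan datum of rank at least two covered by Theorem \ref{B}
is of indefinite type. We do not obtain (M) for all Cartan data; see Remark
\ref{open}.

The proof of Theorem \ref{B} does not use representations of quivers. We show
that \eqref{slide} holds in $\cl/v\cl$, and we count the words which are normal
at two given vertices. The Weyl--Kac formula and a lemma of linear algebra
then show that there are no further relations.

The paper is arranged as follows. Section 2 contains the combinatorics of
saturated words, and \S3 proves \eqref{slide} modulo $v$. The counting is done
for one vertex in \S4 and for two vertices in \S5. Theorem \ref{B} is proved in
\S6 and Theorem \ref{A} in \S7. The last section compares $\cm$ with generic
extensions and gives examples.

\medskip\noindent{\bf Some notation.}
A two-sided orientation is fixed in \S\S2--6. A {\it factor} of a word consists
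of consecutive letters. For $\nu=\sum\nu_jj\in\bbz I$, put
$x^\nu=\prod x_j^{\nu_j}$ and $\lr{i,\nu}=\sum_ja_{ij}\nu_j$. Thus
$l_i(w)+r_i(w)=\lr{i,|w|}$.

Let $X$ be a finite totally ordered set and $\Lambda=\co X\subset\bbq(v)X$. The
{\it leading term} of $f\in\Lambda\setminus v\Lambda$ is the largest element of
$X$ whose coefficient in $f$ is a unit. For a subspace $R$ of $\bbq(v)X$, let
$\lead R$ be the set of leading terms of elements of $R\cap\Lambda$. Reduction
modulo $v$ shows that $|\lead R|=\dim R$. The following lemma is a variant of
the diamond lemma \cite{Be}.

\begin{lem}\label{pair}
Let $R_i$ $(i\in I)$ be subspaces of $\bbq(v)X$ and let
$N_i\subseteq\lead R_i$. If $\dim(R_i+R_j)=|N_i\cup N_j|$ for all $i,j\in I$,
equal or not, then $\dim\sum_iR_i=|\bigcup_iN_i|$.
\end{lem}

\begin{proof}
Taking $i=j$ gives $N_i=\lead R_i$. Hence $\dim(R_i\cap R_j)=|N_i\cap N_j|$,
and so $\lead(R_i\cap R_j)=N_i\cap N_j$. For each $h\in\bigcup N_i$, choose an
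index $j(h)$ and $g_h\in R_{j(h)}\cap\Lambda$ with leading term $h$. The $g_h$
are linearly independent. Let $G$ be their $\co$-span and put
$\Sigma=\sum_i(R_i\cap\Lambda)$. By Nakayama's lemma, it suffices to show that
every $f\in R_i\cap\Lambda$ lies in $G+v\Sigma$.

This is clear if $f\in v\Lambda$. Otherwise we use induction on the leading
term $h$ of $f$, for all $i$ at once. Choose $g\in R_i\cap R_{j(h)}\cap\Lambda$
with leading term $h$. After multiplying by units, we may assume that $h$ has
coefficient $1$ in $f$, $g$ and $g_h$. Each of $f-g\in R_i$ and
$g-g_h\in R_{j(h)}$ lies in $v\Lambda$ or has a smaller leading term. So both
lie in $G+v\Sigma$, and hence so does $f$.
\end{proof}

\section{Saturated words and the monoid $\cm$}

Parts (2) and (3) of the next lemma depend on the orientation being
two-sided.

\begin{lem}\label{cross}
Let $i,j\in I$ be adjacent.

{\rm(1)} A word covered by $i$-saturated factors is $i$-saturated. In
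particular, if $z$ is $i$-saturated, then so is $zi$.

{\rm(2)} If $z$ is $i$-saturated, then no non-empty suffix of $zi$ is a prefix
of a $j$-saturated word.

{\rm(3)} If $y$ is $j$-saturated, then $l_i\leq0$ on all suffixes of $y$ and
$r_i\leq0$ on all prefixes of $y$.
\end{lem}

\begin{proof}
(1) A non-empty prefix of the word is a shorter prefix followed by a prefix of
one of the covering factors. So $l_i\geq0$ on it, by induction. Suffixes are
treated in the same way.

(2) Such a suffix $o$ has $r_i(o)\geq1$. Hence $\#_i(o)>\#_j(o)$, and so
$l_j(o)<0$.

(3) A suffix $o$ of $y$ has $r_j(o)\geq0$. Hence $\#_j(o)\geq\#_i(o)$, and so
$l_i(o)\leq0$. Prefixes are treated in the same way.
\end{proof}

Let $\Gamma$ be the quotient of $\Omega$ by the relations $ij=ji$ for
$i\cdot j=0$. Its elements are called {\it traces}. These relations are
instances of \eqref{slide}, so $\cm$ is a quotient of $\Gamma$.

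A {\it chain} in a word is a subsequence in which successive letters are
adjacent in $I$. The {\it level} of an occurrence of a letter is the maximal
length of a chain ending there. Let $\lambda(w)$ be the sum of all levels in
$w$. It depends only on the trace of $w$.

\begin{lem}\label{level}
{\rm(1)} Whether a word is $i$-normal depends only on its trace.

{\rm(2)} If $z$ is $i$-saturated and contains a neighbour of $i$, then
$\lambda(w'izw'')<\lambda(w'ziw'')$ for all $w',w''\in\Omega$. Hence every
class of $\sim$ contains a normal word.
\end{lem}

\begin{proof}
Let $z$ be as in (2). Its first neighbour of $i$ is preceded in $z$ by a letter
$i$. Let $p_0$ be the first $i$ in $z$.

(1) The letters of $z$ before $p_0$ have $l_i=r_i=0$. So, in testing
$i$-normality, we may assume that $z$ begins with $i$. The test then involves
only the values of $l_i$ and $r_i$ on the stretches between successive letters
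$i$. These values depend only on the trace.

(2) Let $p$ be the letter which is moved. A chain in $w'izw''$ becomes a chain
in $w'ziw''$ when $p$, if it occurs, is replaced by $p_0$. So no other letter
has its level increased, and the new level of $p$ is at most the old level of
$p_0$. The latter is smaller than the old level of $p$, since a neighbour of
$i$ lies between $p_0$ and $p$ in $zi$.
\end{proof}

\section{The Serre relations at $v=0$}

Let $A$ be a $\bbq(v)$-algebra, let $u\in A$, and let $q$ be a positive power
of $v$. For $\beta\in\bbz$, define commuting operators on $A$ by
$D_\beta(y)=yu-q^\beta uy$. They satisfy
\begin{equation}\label{leib}
D_{\beta+\beta'}(yy')=yD_{\beta'}(y')+q^{\beta'}D_\beta(y)y'.
\end{equation}
For $a,b\geq0$, we say that $y\in A$ has {\it type} $(a,b)$ if
$D_{-a}D_{-a+1}\cdots D_b(y)=0$.

This is the Serre relation in the variables $u_w$. Indeed, let $i\ne j$ and
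put $a=m_{ij}/d_i$, $b=m_{ji}/d_i$ and $v_i=v^{d_i}$. If $L$ and $R$ denote left
and right multiplication by $E_i$, the Serre relation reads
$$\prod_{t=0}^{a+b}(R-v_i^{a+b-2t}L)\,E_j=0.$$
On the weights $j+\bbn i$, twisted left and right multiplication by $u_i$ are
$v_i^aL$ and $v_i^bR$. So $\bU^+$ with the twisted product has generators $u_i$
and the defining relations
\begin{equation}\label{serre}
u_j\text{ has type }(m_{ij}/d_i,\,m_{ji}/d_i)\text{ with respect to }
u=u_i,\ q=v_i^2\qquad(i\neq j).
\end{equation}

The following lemma is a Clebsch--Gordan rule, with an estimate for the
coefficients.

\begin{lem}\label{CG}
Let $y$ and $y'$ have types $(a,b)$ and $(a',b')$, and let
$0\leq c\leq\min(b,a')$. Then there is an element
$$h\in yu^cy'+\sum_{\alpha+\beta+\gamma=c}v\co\,u^\alpha yu^\beta y'u^\gamma$$
of type $(a+a'-c,\,b+b'-c)$.
\end{lem}

\begin{proof}
Put $p=a+b$, $p'=a'+b'$ and $N=p+p'-2c+1$. Let $y_0=y$ and
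$y_{s+1}=D_{b-s}(y_s)$, and define $y'_s$ similarly. Then $y_s=0$ for $s>p$ and
$y'_s=0$ for $s>p'$. We look for $h$ in the form
$\sum_{s=0}^c\kappa_sy_sy'_{c-s}$. Applying \eqref{leib} $N$ times gives
$$D_{-(a+a'-c)}\cdots D_{b+b'-c}(y_sy'_{c-s})
=\sum_t\gauss Nt q^{t(b'-\tau)}y_{s+t}y'_\tau,\qquad\tau=c-s+N-t.$$
Here $\gauss Nt$ is the Gaussian polynomial in $q$. It has constant term $1$
for $0\leq t\leq N$ and is zero otherwise. A term vanishes unless $\tau=p'-r$
and $s+t=p-c+1+r$ for some $0\leq r<c$. So $h$ has the required type if
\begin{equation}\label{lin}
\sum_{s=0}^c\kappa_s\gauss N{p-c+1+r-s}q^{s(a'-r)}=0\qquad(0\leq r<c).
\end{equation}
These $c$ equations in $c+1$ unknowns have a non-zero solution.

Let $\val$ be the $v$-adic valuation with $\val q=1$, and put
$\mu_s=\val\kappa_s+\sum_{0\leq t<s}(a'-t)$. Let $r$ be the largest index at
which $\mu_s$ is minimal, and suppose that $r<c$. The $s$th term of the $r$th
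equation in \eqref{lin} is zero or has valuation
$\mu_s+\sum_{0\leq t<s}(t-r)$. The last sum is minimal exactly at $s=r$ and
$s=r+1$, and $\mu_{r+1}>\mu_r$. The term $s=r$ is non-zero, as
$0\leq p-c+1\leq N$. Thus it has strictly smaller valuation than all the
others, which is absurd.

So $r=c$, and we may take $\kappa_c=1$. Writing $e=c-s$ and using $a'\geq c$,
we get
$$\val\kappa_s\geq\sum_{t=s}^{c-1}(a'-t)\geq\frac{e(e+1)}2.$$
Expand $y_s$ and $y'_e$ into monomials. Since $s\leq b$, the expansion of $y_s$
is $yu^s$ plus terms with coefficients in $v\co$. Since $b'\geq0$, all
coefficients of $y'_e$ have valuation at least $-e(e-1)/2$. Hence the terms of
$h$ with $s<c$ have coefficients in $v\co$, and the lemma follows.
\end{proof}

Let $y_1,\dots,y_k$ have types $(a_1,b_1),\dots,(a_k,b_k)$. We call the formal
word $z=u^{n_0}y_1u^{n_1}\cdots y_ku^{n_k}$ {\it saturated} if
\begin{equation}\label{sat}
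n_0+\cdots+n_{t-1}\geq a_1+\cdots+a_t,\qquad
n_t+\cdots+n_k\geq b_t+\cdots+b_k
\end{equation}
for $1\leq t\leq k$. Consider the $\co$-span of all words
$u^{e_0}y_1\cdots y_ku^{e_k}$ with a given $e_0+\cdots+e_k$. We write $\equiv$
for congruence modulo $v$ times this span.

\begin{prop}\label{rel}
If $z$ is saturated, then $uz\equiv zu$.
\end{prop}

\begin{proof}
Let $y$ have type $(a,b)$. Modulo $v$, the operator $D_\beta$ is right
multiplication by $u$ for $\beta>0$, and $-q^{-\beta}D_\beta$ is left
multiplication by $u$ for $\beta<0$. Hence
\begin{equation}\label{one}
u^{a+1}yu^b\equiv u^ayu^{b+1}.
\end{equation}
So letters $u$ may be moved across $y$, as long as at least $a$ of them stay
immediately to its left and at least $b$ immediately to its right.

We use induction on $k$, the case $k=0$ being trivial. As $n_k\geq b_k$, there
is a smallest $r\geq1$ with $n_r\geq b_r$.

Suppose that $r=1$. The word $z'=u^{n_0+n_1-a_1}y_2\cdots y_ku^{n_k}$ is
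saturated. By \eqref{one} and induction,
$$uz\equiv u^{a_1}y_1uz'\equiv u^{a_1}y_1z'u\equiv zu.$$

Suppose that $r>1$, so that $n_{r-1}<b_{r-1}$. If $n_{r-1}>a_r$, use
\eqref{one} to move $n_{r-1}-a_r$ letters $u$ to the right across $y_r$. The
word stays saturated, because the first inequality in \eqref{sat} for $t=r$ now
follows from that for $t=r-1$. We may therefore assume that
$c:=n_{r-1}\leq\min(b_{r-1},a_r)$. Replace $y_{r-1}u^cy_r$ by the element $h$
of Lemma \ref{CG}. The new word is congruent to $z$. It is saturated, since
each of its inequalities is one of those in \eqref{sat}, possibly with $c$
subtracted from both sides. It has $k-1$ letters other than $u$, and induction
completes the proof.
\end{proof}

\section{Normal words at one vertex}

In this section $u,y_1,\dots,y_k$ are formal letters, and each $y_t$ is
assigned a type $(a_t,b_t)\in\bbn^2$. Define additive functions on words by
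$l(u)=r(u)=1$, $l(y_t)=-a_t$ and $r(y_t)=-b_t$. Thus a word is saturated if and
only if $l\geq0$ on its prefixes and $r\geq0$ on its suffixes. An occurrence of
$u$ is {\it movable} if it ends a factor $zu$ in which $z$ is saturated and not
a power of $u$. A word with no movable letter is {\it rigid}. Let $\|w\|$ be
the number of letters $u$ in $w$.

\begin{prop}\label{count}
The sum of $x^{\|w\|}$ over the rigid words
$w=u^{n_0}y_1u^{n_1}\cdots y_ku^{n_k}$ is
$$\frac1{1-x}\prod_{t=1}^k\frac{1-x^{a_t+b_t+1}}{1-x}.$$
\end{prop}

\begin{proof}
Let $\delta(z)\geq0$ be the maximum of $-r$ on the suffixes of $z$, including
the empty one. For $t\geq0$, let $g_t(w)$ be the minimum of $\delta(z)$ over the
suffixes $z$ of $w$ such that $l(z)\geq t$ and $l\geq0$ on all prefixes of $z$.
If there is no such suffix, put $g_t(w)=\infty$, and set $x^\infty=0$. Then
$0=g_0\leq g_1\leq\cdots$.

Let $y$ have type $(a,b)$. We have $\delta(zyu^n)=\max(0,\delta(z)+b-n)$. Also,
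$l\geq0$ on all prefixes of $zyu^n$ if and only if this holds for $z$ and
$l(z)\geq a$. Hence $wyu^n$ is rigid if and only if $w$ is rigid and
$n\leq b+g_a(w)$. In that case
\begin{equation}\label{rec}
g_t(wyu^n)=\begin{cases}0&\text{if }t\leq n,\\
b-n+g_{a+t-n}(w)&\text{if }t>n.\end{cases}
\end{equation}

We claim that, if $W$ is the set of rigid words $u^{n_0}y_1\cdots y_ku^{n_k}$
satisfying any given condition on $g_0,\dots,g_t$, then
\begin{equation}\label{mart}
\sum_{w\in W}x^{\|w\|+g_{t+1}(w)}=x\sum_{w\in W}x^{\|w\|+g_t(w)}.
\end{equation}
For $k=0$, only the words $u^n$ with $n\geq t$ contribute, and $W$ contains all
or none of them. The claim is then $\sum_{n>t}x^n=x\sum_{n\geq t}x^n$. For
$k>0$, write the elements of $W$ as $wyu^n$ with $y=y_k$ of type $(a,b)$.

First fix $n<t$. By \eqref{rec}, membership of $wyu^n$ in $W$ is a condition on
$g_0(w),\dots,g_{a+t-n}(w)$, for $w$ rigid. So the words with this value of $n$
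satisfy \eqref{mart}, by induction.

The rigid words with $n\geq t$ have $g_0=\cdots=g_t=0$, so we may assume that
they all lie in $W$. Fix the value $G\geq t$ of $b+g_a(w)$, and let $Z$ be the
sum of $x^{\|w\|}$ over the rigid $w$ with this value. The contribution to the
right side of \eqref{mart} is $xZ(x^t+\cdots+x^G)$. The contribution to the
left side is
$$Z(x^{t+1}+\cdots+x^G)+\sum_wx^{\|w\|+b+g_{a+1}(w)},$$
where the last sum comes from $n=t$. By induction it equals $Zx^{G+1}$. So the
two contributions agree, also when $G=\infty$. This proves \eqref{mart}.

Iterating \eqref{mart} gives $\sum x^{\|w\|+g_a(w)}=x^a\sum x^{\|w\|}$, summed
over all rigid $w$. Therefore the sum over the rigid words $wyu^n$ is
$$\sum_wx^{\|w\|}\frac{1-x^{b+g_a(w)+1}}{1-x}
=\frac{1-x^{a+b+1}}{1-x}\sum_wx^{\|w\|},$$
and the proposition follows by induction on $k$.
\end{proof}

\section{Normal words at two vertices}

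Let $J\subseteq I$ have one or two elements. A trace is {\it $J$-normal} if it
is $i$-normal for all $i\in J$. Let $H_J$ be the sum of $x^{|h|}$ over the
$J$-normal traces $h$. Put
$$\sigma_i(\nu)=\nu+(1-\lr{i,\nu})i,\qquad\sigma_i(x^\nu)=x^{\sigma_i(\nu)}.$$
Then $\sigma_i$ is an involution and $\lr{i,\sigma_i(\nu)}=2-\lr{i,\nu}$. A
subset $S\subseteq I$ is {\it independent} if no two of its elements are
adjacent. We write $x^S=\prod_{j\in S}x_j$.

\begin{prop}\label{two}
Write $H_J^{-1}=\sum_{\nu\in\bbz I}\varphi_\nu x^\nu$.

{\rm(a)} We have $\varphi_{\sigma_i(\nu)}=-\varphi_\nu$ for all $i\in J$ and
$\nu\in\bbz I$.

{\rm(b)} The sum of the terms with $\lr{i,\nu}\leq0$ for all $i\in J$ is
$\sum_S(-1)^{|S|}x^S$, where $S$ runs over the independent subsets of
$I\setminus J$.
\end{prop}

\begin{proof}
{\it Step 1: from traces to words.} We use the inversion of Cartier and Foata
\cite{CF}. Identify an independent set with the product of its elements in
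$\Gamma$. For $T\subseteq I$, let $\mu_T=\sum(-1)^{|S|}S$, summed over the
independent $S\subseteq T$, and let $\Gamma_T\subseteq\Gamma$ be the submonoid
generated by $T$. The letters with which a given trace can begin form an
independent set. So, for $T'\subseteq T$, inclusion and exclusion shows that
$\mu_{T'}\sum_{h\in\Gamma_T}h$ is the sum of the $h\in\Gamma_T$ which cannot
begin with a letter of $T'$. In particular, $\mu_T^{-1}=\sum_{h\in\Gamma_T}h$ in
the completed monoid ring.

Let $\cs$ be the set of non-empty independent subsets of $I\setminus J$. For
$S\in\cs$, let $J(S)$ consist of the elements of $J$ with no neighbour in $S$.
Then $\mu_I=\mu_J+\sum_{S\in\cs}(-1)^{|S|}S\mu_{J(S)}$. Inverting this gives
\begin{equation}\label{CF}
\sum_{h\in\Gamma}h=\sum\Bigl(\prod_{t=1}^k(-1)^{|S_t|-1}\Bigr)
h_0S_1h_1\cdots S_kh_k.
\end{equation}
The sum on the right is over the {\it justified} expressions: $k\geq0$,
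$S_t\in\cs$, $h_t\in\Gamma_J$, and for $t\geq1$ the trace $h_t$ cannot begin
with a letter of $J(S_t)$. We regard $S\in\cs$ as a single letter and count it
with the factor $(-1)^{|S|-1}x^S$. We count $i\in J$ with the factor $x_i$. Put
$C_0=\sum_{S\in\cs}(-1)^{|S|-1}x^S$.

For $i\in J$, any expression $h_0S_1\cdots S_kh_k$ gives a word as in \S4. We
take $u=i$, erase the other letter of $J$ if it is not adjacent to $i$, and
give each remaining letter $y\neq i$ the type $(-l_i(y),-r_i(y))$. Suppose that
this word has a factor $zi$ with $z$ saturated and not a power of $i$. If $z$
involves a neighbour of $i$, the value of the expression in $\Gamma$ is not
$i$-normal. If not, there is a factor $Si$ with $i\in J(S)$, and the expression
is not justified. Conversely, either failure gives such a factor; for the
first, recall that $z$ may be taken to begin with $i$.

Keeping only the $J$-normal traces in \eqref{CF}, we conclude that $H_J$ is the
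signed generating function of the expressions which are rigid with respect to
every $i\in J$.

\smallskip{\it Step 2: $J$ is independent.} Once $S_1,\dots,S_k$ are fixed, the
letters of $J$ are inserted independently of each other. Proposition
\ref{count} and summation of a geometric series give
$$H_J^{-1}=\prod_{i\in J}(1-x_i)-\sum_{S\in\cs}(-1)^{|S|-1}x^S
\prod_{i\in J}\bigl(1-x_i^{1-\lr{i,S}}\bigr)
=\prod_{i\in J}(1-\sigma_i)\,(1-C_0),$$
where $\lr{i,S}=\sum_{j\in S}a_{ij}\leq0$. This implies (a) and (b).

\smallskip{\it Step 3: $J=\{i,j\}$ with $i,j$ adjacent.} Expressions are now
words on $J\cup\cs$. We use the cluster method of Goulden and Jackson
\cite{GJ}. The {\it span} of a movable occurrence of $i$ is the shortest factor
$zi$ which shows it to be movable. We call it an $i$-span, and define $j$-spans
similarly. A {\it marked word} is a word together with a set of movable letters
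$i$ and $j$. Each mark is counted with a factor $-1$. By inclusion and
exclusion, $H_J$ is the generating function of the marked words.

A {\it cut} is a gap between two consecutive letters. It is {\it free} if it is
interior to no marked span, and {\it $j$-free} if it is interior to no marked
$j$-span. A {\it cluster} is a non-empty marked word with no free cut. A span
is unchanged when letters are added on either side of the word. So marked words
are freely generated by clusters. A cluster ending in a letter $S\in\cs$
consists of that letter alone. Hence
\begin{equation}\label{cl}
H_J^{-1}=1-C_0-C_i-C_j,
\end{equation}
where $C_i$ and $C_j$ count the clusters ending in $i$ and in $j$.

Now divide a marked word at all its $j$-free cuts. A piece of length at least
two is covered by marked $j$-spans and ends in $j$. It is $j$-saturated by
Lemma \ref{cross}(1). A marked $i$ in such a piece lies in a $j$-span, and by
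Lemma \ref{cross}(2) its own span begins strictly after the beginning of that
$j$-span. So the piece contains the spans of all its marks, and it is a cluster
ending in $j$.

Conversely, a cluster ending in $j$ has no $j$-free cut. Otherwise its last
$j$-free cut would be interior to the span of a marked $i$ lying in the last
piece, and we have just seen that such a span stays inside that piece.

Thus a marked word is the same as a sequence
\begin{equation}\label{seq}
i^{n_0}y_1i^{n_1}\cdots y_ki^{n_k},
\end{equation}
in which the $y_t$ are clusters not ending in $i$, together with a set of
movable letters among the displayed $i$'s. Give $y_t$ the type
$(-l_i(y_t),-r_i(y_t))$, which lies in $\bbn^2$ by Lemma \ref{cross}(3).

We claim that a displayed $i$ is movable if and only if it is movable in the
sense of \S4, with the $y_t$ regarded as single letters. Let $z$ be an
$i$-saturated factor followed by a displayed $i$. It cannot begin at a cut
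interior to some $y_t$. For then a non-empty suffix of a $j$-span would be a
prefix of $z$, contrary to Lemma \ref{cross}(2) with $i$ and $j$ interchanged.
So $z$ is a product of displayed $i$'s and whole $y_t$'s. For such a product
the two notions of saturation agree. Indeed, by Lemma \ref{cross}(3), $l_i$
does not increase when a prefix is extended to the end of the current $y_t$,
and similarly for $r_i$ and suffixes. This proves the claim.

Summing over the marks on the displayed $i$'s leaves only the rigid sequences
\eqref{seq}. The type $(a,b)$ of $y_t$ satisfies $a+b=-\lr{i,|y_t|}$. So
Proposition \ref{count} gives, as in Step 2,
$$H_J^{-1}=(1-\sigma_i)(1-C_0-C_j).$$
This proves (a) for $i$. Comparison with \eqref{cl} gives
$C_i=\sigma_i(1-C_0-C_j)$. Every exponent $\nu$ in $1-C_0-C_j$ has
$\lr{i,\nu}\leq0$, so every exponent in $C_i$ has $\lr{i,\nu}\geq2$. The same
holds with $i$ and $j$ interchanged, and (b) follows from \eqref{cl}.
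\end{proof}

\begin{cor}\label{multi}
Let $\nu\in\bbn I$ satisfy $\nu_k\leq1$ for all $k\notin J$. Then the number of
$J$-normal traces of weight $\nu$ is $\dim\bU^+_\nu$.
\end{cor}

\begin{proof}
By \cite[33.1]{L} and the Weyl--Kac denominator formula \cite[10.4]{Kac},
$$\Bigl(\sum_\nu\dim\bU^+_\nu\,x^\nu\Bigr)^{-1}
=\sum_g\det(g)\,x^{\rho-g\rho}=:\sum_\nu\psi_\nu x^\nu,$$
where $g$ runs over the Weyl group and $\rho$ takes the value $1$ on all simple
coroots. It suffices to show that $\psi_\nu=\varphi_\nu$ whenever $\nu_k\leq1$
for all $k\notin J$. We follow the usual Casimir argument (cf.\
\cite[10.4, 11.13]{Kac}).

The $\psi_\nu$ satisfy Proposition \ref{two}(a), since
$\sigma_i(\rho-g\rho)=\rho-s_ig\rho$. Both $\psi_\nu$ and $\varphi_\nu$ vanish
if $\nu\notin\bbn I$, or if $\lr{i,\nu}=1$ for some $i\in J$. If
$\lr{i,\nu}\geq2$, then $\sigma_i$ lowers $\nu_i$ and fixes the other
coordinates. By induction we may thus assume that $\nu\in\bbn I$ and
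$\lr{i,\nu}\leq0$ for all $i\in J$.

If $\nu=\rho-g\rho$, then invariance of the form gives
$\sum_kd_k\nu_k(\lr{k,\nu}-2)=0$. Under our assumptions every summand is at
most $0$. So all summands vanish, which means that $\nu$ is the sum of an
independent set $S\subseteq I\setminus J$. Such a $\nu$ arises from exactly one
$g$, namely $\prod_{k\in S}s_k$. Now apply Proposition \ref{two}(b).
\end{proof}

\section{Proof of Theorem \ref{B}}

Let $P=\bbq(v)\Gamma$. For $i\in I$, let $\mathcal R_i$ be the ideal of $P$
generated by the relations \eqref{serre} for this $i$ and all its neighbours
$j$. Then $P/\sum_i\mathcal R_i$ is $\bU^+$ with the twisted product.

Fix $\nu\in\bbn I$. Let $X$ be the set of traces of weight $\nu$, with a total
order refining the order by the value of $\lambda$. Put
$R_i=\mathcal R_i\cap\bbq(v)X$, and let $N_i\subseteq X$ consist of the traces
which are not $i$-normal. Proposition \ref{rel}, applied in $P/\mathcal R_i$,
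and Lemma \ref{level}(2) show that $N_i\subseteq\lead R_i$.

\begin{lem}\label{polar}
We have $\dim(R_i+R_j)=|N_i\cup N_j|$ for all $i,j\in I$.
\end{lem}

\begin{proof}
Put $J=\{i,j\}$. Form a new Cartan datum $\hat I$ by keeping $J$ and replacing
each $k\notin J$ by $\nu_k$ copies of $k$. The form and the orientation are
pulled back from $I$, except that for distinct copies $k',k''$ of $k$ we put
$k'\cdot k''=-2d_k$ and $m_{k'k''}=d_k$. This is again a two-sided orientation.
Let $\hat\nu$ agree with $\nu$ on $J$ and be $1$ on all the copies.

Distinct copies of $k$ do not commute. So a trace of weight $\hat\nu$ is a
trace of weight $\nu$ together with an ordering of the copies of each
$k\notin J$. Thus $\hat P_{\hat\nu}$ is the direct sum of
$e=\prod_{k\notin J}\nu_k!$ copies of $\bbq(v)X$. This decomposition respects
$J$-normality and the ideals attached to $i$ and $j$. The other ideals vanish
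in weight $\hat\nu$, because their generators have degree at least two in one
of the copies. Hence
$$\dim\hat\bU^+_{\hat\nu}=e\bigl(|X|-\dim(R_i+R_j)\bigr).$$
By Corollary \ref{multi} for $\hat I$, the left side is
$e(|X|-|N_i\cup N_j|)$.
\end{proof}

Lemmas \ref{polar} and \ref{pair} give
$$\dim\bU^+_\nu=|X|-\dim\sum_iR_i=\Bigl|X\setminus\bigcup_iN_i\Bigr|.$$
So $\dim\bU^+_\nu$ is the number of normal traces of weight $\nu$.

The $\co$-module $\cl_\nu$ is finitely generated and spans $\bU^+_\nu$, so it is
free of that rank. By Proposition \ref{rel}, the image of $u_w$ in
$\cl_\nu/v\cl_\nu$ depends only on the class of $w$. By Lemma \ref{level}(2),
the images of the normal traces span $\cl_\nu/v\cl_\nu$. By the count above,
they form a basis. In particular, distinct normal traces lie in distinct
classes. This proves (2) and (3).

Finally, let $T$ be any set of representatives. The $u_w$ with $w\in T$ and
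$|w|=\nu$ reduce modulo $v$ to the same basis. So they form an $\co$-basis of
$\cl_\nu$, and hence a basis of $\bU^+_\nu$. This proves (1). \qed

\section{Proof of Theorem \ref{A}}

In this section the Cartan datum is arbitrary. Khovanov and Lauda identify
$U^+_\cz$ with the Grothendieck group of finitely generated graded projective
modules over their algebras $R(\nu)$, which we take over $\mathbb C$. Each
$E^{(w)}$ is the class of a projective module. The indecomposable projectives,
one for each class under grading shift, give a homogeneous $\cz$-basis
$B=\bigsqcup_\nu B_\nu$. We use two facts.
\begin{itemize}
\item[(i)] Every $E^{(w)}$ is a combination of $B$ with coefficients in
$\bbn[v,v^{-1}]$.
\item[(ii)] There are a total order on each $B_\nu$ and words $w_b$, $b\in B$,
such that $E^{(w_b)}\in v^{n_b}b+\sum_{b'<b}\cz b'$ for some $n_b\in\bbz$.
\end{itemize}
Fact (i) is the Krull--Schmidt theorem. Fact (ii) is the triangularity by which
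surjectivity of the identification is proved in \cite[\S3.2]{KL1}. The order is
lexicographic in the string data of the simple modules. The extension to
arbitrary Cartan data is in \cite{KL2}.

Since $\bU^+$ is a domain, $E^{(w)}\neq0$ for all $w$. Let $\wp(w)$ be the
largest element of $B$ occurring in $E^{(w)}$. By (i), its coefficient is
$v^nc_w$ for a unique $n\in\bbz$ and a unique $c_w\in\bbn[v]$ with
$c_w(0)\neq0$. We partition $\Omega$ into the fibres of $\wp$. By (ii), we have
$\wp(w_b)=b$ and $c_{w_b}=1$. So $\wp$ is onto $B$, and every fibre contains a
word with $c_w=1$.

Let $T$ be a set of representatives. In each weight, the matrix expressing
$\{E^{(w)}\}_{w\in T}$ in terms of $B$ is square and triangular. Up to powers of
$v$, its diagonal entries are the $c_w$. This proves (1), and taking
$R=\bbq(v)$ shows that the partition is strong. Since $c_w$ is a unit of $\cz$
only if $c_w=1$, (2) follows. \qed

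\section{A comparison with generic extensions}

\begin{rem}
Take the cyclic quiver with two vertices, so that $m_{12}=m_{21}=1$. By
\cite{W1}, the Hall product of the simple modules along $w$ is, modulo $q$, the
sum of all modules in the orbit closure of their generic extension. So
congruent words have the same generic extension. Both partitions have
$\dim\bU^+_\nu$ classes of weight $\nu$. Hence $\sim$ is the partition of
\cite{DD1} for $\widehat{\mathfrak{sl}}_2$.

For instance, there are $21$ words of weight $(5,2)$. Eleven of them contain
$1211$, and the only other word which is not normal is $1122111$. This leaves
$9=\dim\bU^+_{(5,2)}$ normal words.
\end{rem}

\begin{rem}
Let all $d_i=1$, and let $M$ be a general representation with a composition
series of type $z$, read from the top. In an adapted basis, the maps
$M_i\to\bigoplus_{i\to j}M_j$ and $\bigoplus_{j\to i}M_j\to M_i$ are general
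matrices of staircase shape. The first is surjective and the second is
injective exactly when $z$ is $i$-saturated. So saturation means that
$\operatorname{Ext}^1(S_i,M)=0=\operatorname{Ext}^1(M,S_i)$, where $S_i$ is the
simple module at $i$. In that case $S_i\oplus M$ is general both of type $iz$
and of type $zi$. Thus $\cm$ maps onto the composition monoid of
\cite{Re2,W2}. We do not know whether this map is always injective.
\end{rem}

\begin{example}
Let $a_{12}=a_{21}=-3$, with $d_1=d_2=1$, $m_{12}=2$ and $m_{21}=1$. This is a
hyperbolic type. The shortest relations of $\cm$ are the degenerate Serre
relations
$$11121\sim11211,\qquad22122\sim21222.$$
The word $1^42^21^2$ is $1$-saturated, so $1^52^21^2\sim1^42^21^3$. This does
not follow from the two relations above, as neither of them applies to
$1^52^21^2$.
\end{example}

\begin{example}\label{kron}
The condition that $m_{ij}>0$ for adjacent $i,j$ cannot be dropped from Theorem
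\ref{B}. Take the Kronecker quiver, with $m_{12}=2$ and $m_{21}=0$. Put $q=v^2$
and $c=1+q+q^2$. The Serre relations are
\begin{align*}
u_{1112}-c\,u_{1121}+qc\,u_{1211}-q^3u_{2111}&=0,\\
u_{1222}-c\,u_{2122}+qc\,u_{2212}-q^3u_{2221}&=0.
\end{align*}
Multiply the first by $u_{22}$ on the right and the second by $u_{11}$ on the
left. Subtracting gives
$$c\,(u_{121122}-u_{112212})=q^2(u_{211122}-u_{112221}).$$
In weight $(3,3)$, the only relations \eqref{slide} which apply are
$1112\sim1121$ and $1222\sim2122$. So these four linearly dependent words lie
in four different classes (cf.\ \cite{Hu}).
\end{example}

\begin{rem}\label{open}
The natural complete statement is that every Cartan datum has a strong
partition with both (I) and (M). Theorem \ref{A} gives (I) in general, but we
do not claim that its partition is a congruence. Theorem \ref{B} gives (M) when
no pair $a_{ij},a_{ji}$ is coprime, but it gives bases over $\co$ rather than
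$\cz$. We have neither proved nor disproved (M) for indefinite types with a
coprime pair, such as wild trees.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Be} G.~M. Bergman, {\em The diamond lemma for ring theory},
Adv. Math. {\bf 29} (1978), 178--218.

\bibitem{CF} P. Cartier and D. Foata, {\em Probl\`emes combinatoires de
commutation et r\'earrangements}, Lecture Notes in Math. {\bf 85}, Springer,
1969.

\bibitem{DD1} B. Deng and J. Du, {\em Monomial bases for quantum affine
$\mathfrak{sl}_n$}, Adv. Math. {\bf 191} (2005), 276--304; arXiv:math/0307257.

\bibitem{DD2} B. Deng and J. Du, {\em On bases of quantized enveloping
algebras}, Pacific J. Math. {\bf 220} (2005), 33--48; arXiv:math/0307258.

\bibitem{DDX} B. Deng, J. Du and J. Xiao, {\em Generic extensions and canonical
bases for cyclic quivers}, Canad. J. Math. {\bf 59} (2007), 1260--1283.

\bibitem{GJ} I.~P. Goulden and D.~M. Jackson, {\em An inversion theorem for
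cluster decompositions of sequences with distinguished subsequences},
J. London Math. Soc. (2) {\bf 20} (1979), 567--576.

\bibitem{Hu} A. Hubery, {\em The composition monoid and the composition algebra
at $q=0$ of the Kronecker quiver}, arXiv:math/0309476.

\bibitem{Kac} V.~G. Kac, {\em Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge University Press, 1990.

\bibitem{Ka} M. Kashiwara, {\em The crystal base and Littelmann's refined
Demazure character formula}, Duke Math. J. {\bf 71} (1993), 839--858.

\bibitem{KL1} M. Khovanov and A.~D. Lauda, {\em A diagrammatic approach to
categorification of quantum groups I}, Represent. Theory {\bf 13} (2009),
309--347.

\bibitem{KL2} M. Khovanov and A.~D. Lauda, {\em A diagrammatic approach to
categorification of quantum groups II}, Trans. Amer. Math. Soc. {\bf 363}
(2011), 2685--2700.

\bibitem{LXZ} Z. Lin, J. Xiao and G. Zhang, {\em Representations of tame
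quivers and affine canonical bases}, arXiv:0706.1444.

\bibitem{L} G. Lusztig, {\em Introduction to quantum groups}, Birkh\"auser,
Boston, 1993.

\bibitem{Re1} M. Reineke, {\em Generic extensions and multiplicative bases of
quantum groups at $q=0$}, Represent. Theory {\bf 5} (2001), 147--163.

\bibitem{Re2} M. Reineke, {\em The monoid of families of quiver
representations}, Proc. London Math. Soc. (3) {\bf 84} (2002), 663--685.

\bibitem{SZ} T. Shoji and Z. Zhou, {\em Monomial bases and canonical bases for
quantum affine algebras}, arXiv:2605.14247.

\bibitem{W1} S. Wolf, {\em The Hall algebra of a cyclic quiver at $q=0$},
arXiv:0709.4348.

\bibitem{W2} S. Wolf, {\em The Hall algebra and the composition monoid},
Dissertation, Paderborn, 2009; arXiv:0907.1106.

\end{thebibliography}
\end{document}
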